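\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of non-degeneracy in the inviscid limit of the complex Ginzburg--Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shirikyan used local times to show that inviscid limits of stationary measures for the randomly forced complex Ginzburg--Landau equation have no atom at zero and that, when all modes are forced, the mass and the energy have densities. We derive his theorem from one elementary inequality for stationary semimartingales and a compactness argument. The same inequality supplies the moment estimates, so that only well-posedness and It\^o's formulas for the mass and the energy are quoted. It also gives a uniform bound for the mean value of~$\|u\|_{L^2}^{-1}$, which strengthens his small ball estimate.
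\end{abstract}

\section{Introduction}
\label{s1}
This note concerns the Dirichlet problem
\begin{equation} \label{cgl}
\dot u-(\nu+i)\Delta u+i\lambda|u|^2u=\sqrt\nu\,\frac{\p}{\p t}\sum_{j=1}^\infty b_j\beta_j(t)e_j(x),
\qquad u\bigr|_{\p D}=0,
\end{equation}
for a complex function~$u$ on a smooth bounded domain $D\subset\R^d$, $d\le4$, with $0<\nu\le1$ and $\lambda>0$. The real functions~$e_j$ form an orthonormal eigenbasis of the Dirichlet Laplacian, $-\Delta e_j=\alpha_je_j$ with $0<\alpha_1\le\alpha_2\le\cdots$, and $\beta_j=w_j+iw_{-j}$, where the~$w_{\pm j}$ are independent standard real Brownian motions. The amplitudes $b_j\ge0$ are subject to the same conditions as in~\cite{Shi}:
\begin{equation} \label{noise}
B_0=\sum_{j=1}^\infty b_j^2<\infty,\quad
B_1=\sum_{j=1}^\infty\alpha_jb_j^2<\infty,\quad
M=\sup_{x\in D}\sum_{j=1}^\infty b_j^2e_j^2(x)<\infty.
\end{equation}
Kuksin and Shirikyan~\cite{KS04} constructed stationary measures~$\mu_\nu$ for~\eqref{cgl} and showed that they accumulate as $\nu\to0^+$, the limits being laws of stationary solutions of the nonlinear Schr\"odinger equation. The mass and the energy of that equation are
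$$
\HH_0(u)=\frac12\int_D|u|^2dx,\qquad
\HH_1(u)=\int_D\Bigl(\frac12|\nabla u|^2+\frac\lambda4|u|^4\Bigr)dx.
$$
Our purpose is to give a short proof of the following result of Shirikyan~\cite{Shi}.

\begin{mt}
Let $\{\mu_\nu\}$ be an arbitrary family of stationary measures for~\eqref{cgl}, and let~$\mu$ be one of its limit points for the weak convergence on~$L^2(D)$.
\begin{itemize}
\item
Suppose that $b_j\ne0$ for some~$j$. Then the image of~$\mu_\nu$ under the projection onto the line~$\R e_j$ has a bounded density, and $\mu(\{0\})=0$.
\item
Suppose that $b_j\ne0$ for every~$j$. Then the images of~$\mu$ under~$\HH_0$ and~$\HH_1$ are absolutely continuous measures on~$\R$.
\end{itemize}
\end{mt}

Section~\ref{s3.1} states a quantitative version, which contains Theorem~3.1 and Corollary~3.2 of~\cite{Shi}. The first result of this type is due to Kuksin~\cite{Kuk}, who treated the 2D Navier--Stokes system by means of Krylov's estimate. The proof in~\cite{Shi} (see also~\cite[Chapter~5]{KS12}) starts from known moment bounds and uses local times to obtain a family of balance relations. A small ball estimate is extracted from them by two successive limits, together with the fact that~$\mu_\nu$ has no atoms. The diffusion coefficients of~$\HH_0$ and~$\HH_1$ are then bounded from below by two separate frequency truncations. The closest later work is that of Sy~\cite[Section~9]{SyKG}, \cite[Section~8]{SyNLS}, who avoids local times by applying It\^o's formula to a family of auxiliary functions and letting a resolvent parameter tend to zero; see also~\cite{FS}.

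Here all the stochastic analysis is done in Lemma~\ref{lem}, whose proof is one application of It\^o's formula to a convex decreasing function. The lemma needs only an upper bound for the drift. For this reason it produces the moment bounds instead of assuming them, and it yields the small ball estimate directly. We apply it to
$$
\HH_0(u),\qquad \HH_1(u),\qquad -\sqrt{\|u\|^2+\e^2},\qquad (u,v).
$$
The proof is finished with the help of a compact set on which both diffusion coefficients are continuous and positive. This replaces the frequency truncations. It also justifies the passage to the limit for~$\HH_1$, which is not continuous on~$L^2$.

The ingredients have well-known sources. The first conclusion of Lemma~\ref{lem} is a Lyapunov function estimate of the classical kind~\cite{Kha}. The second comes from a smoothed Tanaka formula; it is a one-sided form of the estimates in~\cite{Shi,SyKG,SyNLS} and is related to the regularity results for invariant measures in~\cite{BKR}. The use of the square root of the mass, and the two pointwise inequalities that control its drift, are taken from~\cite{Shi}. Discarding a small set on which the diffusion degenerates goes back to~\cite{Kuk}, and continuity of a diffusion matrix is used for a similar purpose in~\cite[Section~6.2]{SyBO}. Our contribution is the reduction of the whole proof to one lemma and one compact set, and the negative moment bound~\eqref{neg}.

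\subsection*{Notation}
As in~\cite{Shi}, the space $L^2=L^2(D;\mathbb C)$ is a Hilbert space over~$\R$, with $(u,v)=\operatorname{Re}\int_Du\bar v\,dx$ and $\|u\|^2=(u,u)$. The same brackets denote the duality between the Sobolev spaces~$H^{-1}$ and~$H_0^1$. For $j\ge1$ put $e_{-j}=ie_j$, $b_{-j}=b_j$ and $\alpha_{-j}=\alpha_j$. The functions~$e_j$ with $j\in\Z_*=\Z\setminus\{0\}$ then form an orthonormal basis of~$L^2$. Lebesgue measure on~$\R$ is~$\ell$, the indicator of a set~$\Gamma$ is~$\I_\Gamma$, and $x^\pm=\max(\pm x,0)$. Constants denoted by~$C$ depend only on~$D$, $\lambda$ and~$\{b_j\}$.

\section{Preliminaries}
\label{s2}

\subsection{Stationary solutions and It\^o's formulas}
\label{s2.1}
We quote the following facts from~\cite{KS04}, and nothing else about the equation. Under~\eqref{noise}, for each $H_0^1$-valued initial condition independent of the noise, problem~\eqref{cgl} has a unique solution with paths in $C(\R_+,H_0^1)\cap L^2_{\rm loc}(\R_+,H^2)$. The solutions form a Markov family in~$H_0^1$ and satisfy\footnote{These are almost sure statements, so no moment condition on~$u(0)$ is needed: one may restrict to the events $\{\HH_1(u(0))\le n\}$.}
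\begin{equation} \label{ito}
d\HH_k(u)=\nu A_k(u)\,dt+\sqrt\nu\sum_{j\in\Z_*}b_j\bigl(G_k(u),e_j\bigr)\,dw_j,\qquad k=0,1,
\end{equation}
where $G_0(u)=u$, $G_1(u)=-\Delta u+\lambda|u|^2u$, $A_0(u)=B_0-\|\nabla u\|^2$, and
$$
A_1(u)=B_1+2\lambda\sum_{j=1}^\infty b_j^2\bigl(|u|^2,e_j^2\bigr)-\|\Delta u\|^2
-2\lambda\bigl(|u|^2,|\nabla u|^2\bigr)-\lambda\bigl(u^2,(\nabla u)^2\bigr).
$$

If~$u(0)$ is distributed according to a stationary measure~$\mu_\nu$, then so is~$u(t)$ for each~$t$, and we call~$u$ a stationary solution. Since $u(t)\in H^2$ for almost every~$t$, Fubini's theorem gives $\mu_\nu(H^2\cap H_0^1)=1$.

The martingale part of~\eqref{ito} has quadratic variation $\nu\int_0^tQ_k(u)\,ds$, where
$$
Q_k(u)=\sum_{j\in\Z_*}b_j^2\bigl(G_k(u),e_j\bigr)^2.
$$
We need two elementary properties of these functions:
\begin{equation} \label{cont}
\begin{gathered}
\text{$\HH_k$ and $Q_k$ are continuous on $H_0^1$,}\\
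\text{$Q_k$ is bounded on $\{\HH_k\le R\}$ for every $R$.}
\end{gathered}
\end{equation}
For $k=0$ they follow from $Q_0(u)\le B_0\|u\|^2$. For $k=1$, the embeddings $H_0^1\subset L^4$ and $L^{4/3}\subset H^{-1}$, valid for $d\le4$, show that~$\HH_1$ and $G_1:H_0^1\to H^{-1}$ are continuous and bounded on bounded sets. The quadratic form $\xi\mapsto\sum_jb_j^2(\xi,e_j)^2$ is bounded on~$H^{-1}$, because $b_j^2\le B_1\alpha_j^{-1}$. Since $\{\HH_1\le R\}$ is bounded in~$H_0^1$, this proves~\eqref{cont}.

\subsection{An inequality for stationary semimartingales}
\label{s2.2}
Consider a real continuous semimartingale~$y$ such that
$$
dy=\nu a\,dt+\sqrt\nu\,dN,\qquad d\langle N\rangle=q\,dt,
$$
where $\nu>0$ and~$N$ is a continuous local martingale. We omit the time variable in mean values that do not depend on it.

\begin{lemma} \label{lem}
Let $a\le f-g$ for almost all $(t,\omega)$, where $f,g\ge0$ are measurable processes and the law of $(y,q,f,g)(t)$ does not depend on~$t$. Assume that $\E y^-$ and~$\E f$ are finite and that, for each~$R$, the process~$q$ is bounded by a constant on $\{y\le R\}$. Then, for every Borel set $\Gamma\subset\R$,
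\begin{equation} \label{key}
\E g\le\E f,\qquad \E\bigl(\I_\Gamma(y)\,q\bigr)\le2\ell(\Gamma)\,\E f.
\end{equation}
\end{lemma}

\begin{proof}
Take a continuous probability density~$h$ supported in some interval $[-R,R]$, and set
$$
\varphi(x)=\int_x^\infty h(s)\,ds,\qquad F(x)=\int_x^\infty\varphi(s)\,ds.
$$
Then $F'=-\varphi$, $F''=h$, $0\le\varphi\le\I_{(-\infty,R]}$ and $0\le F(x)\le(R-x)^+$. Since $-\varphi(y)a\ge\varphi(y)g-f$, It\^o's formula gives
$$
F(y(1))-F(y(0))+\sqrt\nu\int_0^1\varphi(y)\,dN
\ge\nu\int_0^1\Bigl(\varphi(y)g+\frac12h(y)q-f\Bigr)dt.
$$
The left-hand side has mean zero: $F(y(1))$ and~$F(y(0))$ are integrable and have the same law, and the stochastic integral has bounded quadratic variation. By Tonelli's theorem,
$$
\E\bigl(\varphi(y)g\bigr)+\frac12\E\bigl(h(y)q\bigr)\le\E f.
$$
Both terms on the left are non-negative. When~$h$ is translated to~$+\infty$, the function~$\varphi$ increases to~$1$, and we get $\E g\le\E f$. Keeping instead the second term, we see by homogeneity that $\E(h(y)q)\le2\,\E f\int h\,d\ell$ for every continuous $h\ge0$ with compact support. This gives the second inequality in~\eqref{key} for open~$\Gamma$ by monotone convergence, and for Borel~$\Gamma$ by the outer regularity of~$\ell$.
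\end{proof}

\section{Main results}
\label{s3}

\subsection{Formulation}
\label{s3.1}
Let~$\MM$ be the set of all weak limits on~$L^2$ of sequences of stationary measures~$\mu_{\nu_n}$ with $\nu_n\in(0,1]$. It contains the stationary measures themselves and all their inviscid limits. Put
$$
B=B_1+2\lambda\alpha_1^{-1}MB_0.
$$

\begin{theorem} \label{thm}
Let conditions~\eqref{noise} hold.
\begin{itemize}
\item[\bf(i)]
Let $v\in L^2$ be such that $q_v=\sum_{j\in\Z_*}b_j^2(v,e_j)^2>0$. Then, under any stationary measure~$\mu_\nu$, the law of~$(u,v)$ has a density bounded by $C\|v\|/(\nu q_v)$.\footnote{No rate in~$\nu$ is stated in the theorems of~\cite{Shi}. The proof there displays~$\nu^{-1/2}$, because the quadratic variation of~$(u,v)$ is written with the factor~$\sqrt\nu$ in place of~$\nu$.} Consequently, $\mu_\nu$ is non-atomic if $B_0>0$.
\item[\bf(ii)]
If $B_0>0$, then every $\mu\in\MM$ satisfies
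\begin{equation} \label{neg}
\int_{L^2}\frac{\mu(du)}{\|u\|}\le\frac{2\sqrt B}{B_0}.
\end{equation}
Consequently, $\mu\{\|u\|\le\delta\}\le2B_0^{-1}\sqrt B\,\delta$ for all $\delta\ge0$.
\item[\bf(iii)]
If all the~$b_j$ are non-zero, then there is a continuous increasing function $p:\R_+\to\R_+$ with $p(0)=0$ such that every $\mu\in\MM$ is concentrated on $H^2\cap H_0^1$ and satisfies
\begin{equation} \label{ac}
\mu\{\HH_0\in\Gamma\}+\mu\{\HH_1\in\Gamma\}\le p\bigl(\ell(\Gamma)\bigr)
\end{equation}
for all Borel sets $\Gamma\subset\R$ of finite measure.
\end{itemize}
\end{theorem}

The Main Theorem follows on taking $v=e_j$ in~(i), $\delta=0$ in~(ii) and $\ell(\Gamma)=0$ in~(iii). Theorem~\ref{thm} rests on the following estimates, which are uniform in~$\nu$.

\begin{proposition} \label{prop}
For any stationary solution~$u$, any Borel set $\Gamma\subset\R$ and any $\e>0$,
\begin{gather}
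\E\|u\|^2\le\alpha_1^{-1}B_0,\qquad
\E\Bigl(\|\Delta u\|^2+\lambda\bigl(|u|^2,|\nabla u|^2\bigr)\Bigr)\le B,\label{mom}\\
\E\Bigl(\I_\Gamma\bigl(\HH_k(u)\bigr)Q_k(u)\Bigr)\le C\ell(\Gamma),\qquad k=0,1,\label{occ}\\
B_0\,\E\bigl(\|u\|^2+\e^2\bigr)^{-1/2}\le2\sqrt B.\label{inv}
\end{gather}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop}}
\label{s3.2}
We use Lemma~\ref{lem} three times. In the first two cases $y\ge0$, and the hypothesis on $q=Q_k(u)$ is contained in~\eqref{cont}.

For $y=\HH_0(u)$, take $f=B_0$ and $g=\|\nabla u\|^2$. The lemma gives~\eqref{occ} for $k=0$, as well as $\alpha_1\E\|u\|^2\le\E\|\nabla u\|^2\le B_0$.

For $y=\HH_1(u)$, the definition of~$M$ and the bound $|(u^2,(\nabla u)^2)|\le(|u|^2,|\nabla u|^2)$ allow us to take
$$
f=B_1+2\lambda M\|u\|^2,\qquad g=\|\Delta u\|^2+\lambda\bigl(|u|^2,|\nabla u|^2\bigr).
$$
By the first case, $\E f\le B$. We obtain~\eqref{occ} for $k=1$ and the rest of~\eqref{mom}.

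Finally, let $y=-r$, where $r=(2\HH_0(u)+\e^2)^{1/2}$. We have $Q_0(u)\le B_0r^2$ and $\|\nabla u\|^2=-(\Delta u,u)\le r\|\Delta u\|$. Hence, by~\eqref{ito} and It\^o's formula,
$$
a=\frac{\|\nabla u\|^2-B_0}{r}+\frac{Q_0(u)}{2r^3}\le\|\Delta u\|-\frac{B_0}{2r},
\qquad q=\frac{Q_0(u)}{r^2}\le B_0.
$$
Take $f=\|\Delta u\|$ and $g=B_0/(2r)$. By~\eqref{mom}, we have $\E y^-<\infty$ and $\E f\le\sqrt B$. The inequality $\E g\le\E f$ now gives~\eqref{inv}. \qed

\subsection{Proof of Theorem~\ref{thm}}
\label{s3.3}
{\it Proof of\/}~(i).
Let~$u$ be a stationary solution with law~$\mu_\nu$, and let $V=(\nu+i)\Delta u-i\lambda|u|^2u$ be the drift in~\eqref{cgl}. The embedding $H_0^1\subset L^3$, applied to~$|u|^2$, gives
$$
\bigl\||u|^2u\bigr\|=\bigl\||u|^2\bigr\|_{L^3}^{3/2}\le C\bigl(|u|^2,|\nabla u|^2\bigr)^{3/4}.
$$
Thus $\E\|V\|\le C$ by~\eqref{mom}, and we may take the scalar product of~\eqref{cgl} with~$v$. Lemma~\ref{lem} applies to $y=(u,v)$ with $a=\nu^{-1}(V,v)$, $f=|a|$, $g=0$ and the constant $q=q_v$. It yields the required bound
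$$
q_v\,\mu_\nu\{(u,v)\in\Gamma\}\le C\nu^{-1}\|v\|\,\ell(\Gamma).
$$

\medskip
{\it Proof of\/}~(ii).
The function $(\|u\|^2+\e^2)^{-1/2}$ is bounded and continuous on~$L^2$, so~\eqref{inv} extends to every $\mu\in\MM$. Monotone convergence as $\e\to0^+$ gives~\eqref{neg}. In particular $\mu(\{0\})=0$, and the estimate for $\delta>0$ is Chebyshev's inequality.

\medskip
{\it Proof of\/}~(iii).
Since no~$b_j$ vanishes, $Q_k(u)=0$ implies $G_k(u)=0$. This in turn implies $u=0$, because $(G_0(u),u)=\|u\|^2$ and $(G_1(u),u)\ge\|\nabla u\|^2$. For $\delta>0$, the set
$$
K_\delta=\bigl\{u\in H^2\cap H_0^1:\ \|u\|\ge\delta,\ \|\Delta u\|\le\delta^{-1}\bigr\}
$$
is compact in~$H_0^1$ by Rellich's theorem, and it does not contain zero. By~\eqref{cont}, there is $m_\delta>0$ such that $Q_0,Q_1\ge m_\delta$ on~$K_\delta$.

Fix $k\in\{0,1\}$ and an open set $\Gamma\subset\R$. The set $\{u\in K_\delta:\HH_k(u)\notin\Gamma\}$ is compact in~$H_0^1$, hence in~$L^2$. Its complement~$O$ in~$L^2$ is therefore open. For $u\in H^2\cap H_0^1$ we have
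$$
\I_O(u)\le\delta\|u\|^{-1}+\delta\|\Delta u\|+m_\delta^{-1}\,\I_\Gamma\bigl(\HH_k(u)\bigr)Q_k(u).
$$
Integrating and using~\eqref{neg}, \eqref{mom} and~\eqref{occ}, we find that
\begin{equation} \label{open}
\mu(O)\le C\bigl(\delta+m_\delta^{-1}\ell(\Gamma)\bigr)
\end{equation}
whenever~$\mu$ is a stationary measure. As~$O$ is open, $\mu(O)\le\liminf_n\mu_{\nu_n}(O)$ if $\mu_{\nu_n}\to\mu$ weakly on~$L^2$. So~\eqref{open} holds for all $\mu\in\MM$.

Taking $\Gamma=\varnothing$ and letting $\delta\to0^+$, we see that $\mu(H^2\cap H_0^1)=1$. Since $O\supset\{\HH_k\in\Gamma\}$, the right-hand side of~\eqref{open} bounds $\mu\{\HH_k\in\Gamma\}$ for open~$\Gamma$, and then for Borel~$\Gamma$ by the outer regularity of~$\ell$. This proves~\eqref{ac} with
$$
p(s)=s+2C\inf_{\delta>0}\bigl(\delta+m_\delta^{-1}s\bigr).
$$
The function~$p$ is increasing and concave, and $p(s)\to0=p(0)$ as $s\to0^+$. Hence it is continuous on~$\R_+$. \qed

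\end{document}
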